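\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rk}{Remark}

\newcommand\E{\mathcal{E}}
\newcommand\TT{\mathcal{T}}
\newcommand\g{\mathfrak{g}}
\newcommand\R{{\mathbb R}}
\newcommand\ot{\otimes}
\newcommand\p{\partial}
\newcommand\z{\sigma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{An elementary proof of involutivity for the Einstein equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kruglikov's theorem on the Spencer cohomology and
involutivity of the Einstein equations. In harmonic gauge the problem splits
into scalar problems, one for each diagonal entry of a symmetric matrix. The
Maxwell and Einstein--Maxwell equations, and gravity coupled to
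(under)determined matter, are treated in the same way.
\end{abstract}

\maketitle

\section*{Introduction}

The equations of general relativity are tied together by the Bianchi identity,
so the Cauchy--Kovalevskaya theorem does not apply to them as they stand.
Whether such equations hide further compatibility conditions is a question that
E.~Cartan discussed with A.~Einstein \cite{CE} in terms of systems in
involution. Later treatments are due to Gasqui \cite{Ga}, DeTurck \cite{DT} and
Dubois-Violette \cite{DV}. Kruglikov \cite{Kr} found the entire Spencer
cohomology of the Einstein and Einstein--Maxwell systems and deduced their
involutivity from it.

One route to involutivity is to count Cartan characters in suitable coordinates
(see \cite{Se} for the method and \cite{Po} for the count). The theorems of
Serre \cite{GS} and Goldschmidt \cite{Go} then turn the count into vanishing of
cohomology and formal integrability. Another route, taken in \cite{Kr}, starts
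from exactness of the sequence formed by the prolonged symbols of the Ricci and
Bianchi operators. The difficulty lies in this exactness. For it, \cite{Kr}
refers to dimension counts in \cite{DT,Ga} and writes out explicit preimages for
the first prolongation.

Here we prove exactness in all degrees at once, in a few lines. In harmonic
gauge it reduces to the claim that a divergence-free symmetric matrix of
polynomials is the d'Alembertian of another such matrix. Each component of the
divergence contains exactly one diagonal entry, and so the components can be
handled one at a time (Lemma~\ref{key}). Apart from textbook facts about
curvature, the main result, Theorem~\ref{thE}, needs only the Poincar\'e lemma,
the long exact cohomology sequence, and the absence of zero divisors among
polynomials. Neither Cartan's test nor an integrability criterion is used.

The theorems below are those of \cite{Kr}, and so is the plan of reading the
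cohomology off the symbol sequence. Using the Bianchi identity to extend jets
order by order is the method of \cite{DT,Ga}. The harmonic gauge goes back to
Einstein \cite{E} and de~Donder; it is applied to polynomial tensors in
\cite[Appendix~A]{CDG}, for example. Solving a wave equation and then repairing
the result so as to satisfy the gauge condition is familiar from the
post-Minkowskian iteration of Blanchet and Damour \cite{BD}. What we add is the
proof of exactness by means of the diagonal entries, which we have not seen
elsewhere.

\section{Background: jets, polynomials and Spencer cohomology}\label{S1}

We work at an arbitrary point $o$ of an $n$-dimensional manifold $M$, in
coordinates $x^1,\dots,x^n$ centred at $o$. Put $T=T_oM$ and let
$P=\bigoplus P_k$, $P_k=S^kT^*$, be the space of polynomials in $x$. By $O(k)$
we denote a quantity whose Taylor series at $o$ has no terms of degree less
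than $k$.

Consider a quasilinear system $\E$ of the second order,
\[
\Phi[s]=a^{ij}(x,s,\p s)\,\p_i\p_js+b(x,s,\p s)=0,
\]
where $s$ takes values in (an open subset of) a vector space $V$, and $\Phi[s]$
in a vector space $U$. For $l\ge1$ let $\E_l\subset J^l$ consist of the $l$-jets
of those $s$ for which $\Phi[s]=O(l-1)$. Thus $\E_1=J^1$, $\E_2=\E$, and the
other $\E_l$ are the prolongations. Freezing the coefficients at the $1$-jet of
$s$ gives the symbol $\z=a^{ij}\p_i\p_j:P\ot V\to P\ot U$, and the form of
$\Phi$ shows that
\begin{equation}\label{lin}
\Phi[s+h]=\Phi[s]+\z h+O(k+1)\qquad\text{for }h\in P_{k+2}\ot V,\ k\ge0.
\end{equation}

The symbolic system of $\E$ is $\g=\bigoplus\g_k=\Ker\z$. Indeed, $\g_{k+2}$ is
the $k$-th prolongation of $\g_2$, since an element of $P_k\ot U$ is zero
exactly when its derivatives of order $k$ are. The Spencer differential $\delta$
is the exterior derivative on the polynomial forms $\g\ot\Lambda^\bullet T^*$,
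and $H^{i,j}(\E)$ is its cohomology at $\g_i\ot\Lambda^jT^*$ \cite{S}. The
system is \emph{involutive} if $H^{i,j}=0$ for $i\ge2$ and its structure tensor
vanishes, that is, $\E_3\to\E_2$ is onto.

\begin{lem}\label{onto}
A nonzero homogeneous scalar operator $q(\p)$ of order $m$ with constant
coefficients maps $P_{k+m}$ onto $P_k$.
\end{lem}

\begin{proof}
With respect to the pairing $\langle p,f\rangle=(p(\p)f)(0)$, the transpose of
$q(\p)$ is multiplication by the polynomial $q$, which is injective.
\end{proof}

\begin{prop}\label{crit}
Suppose that at every $1$-jet the symbol fits into an exact sequence
\begin{equation}\label{seq}
P\ot V\stackrel{\z}\longrightarrow P\ot U\stackrel{\beta}\longrightarrow
P\ot W\to0,
\end{equation}
where $W$ is a fixed vector space and $\beta$ is a homogeneous first order
operator with constant coefficients.

{\rm(a)} Then $H^{0,0}\simeq V$, $H^{1,1}\simeq U$, $H^{1,2}\simeq W$, and all
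other Spencer groups vanish.

{\rm(b)} Suppose also that $\beta f=0$ whenever $\Phi[s]=f+O(k+1)$ with
$f\in P_k\ot U$. Then all projections $\E_{l+1}\to\E_l$ are surjective and are
affine bundles. Thus $\E$ is formally integrable and involutive.
\end{prop}

\begin{proof}
(a) Put $Z=\operatorname{Im}\z=\Ker\beta$. Tensoring
\[
0\to\g\to P\ot V\stackrel{\z}\to Z\to0,\qquad
0\to Z\to P\ot U\stackrel{\beta}\to P\ot W\to0
\]
with $\Lambda^\bullet T^*$ gives two short exact sequences of complexes. By the
Poincar\'e lemma the cohomology of the middle terms consists of the constants,
and these are killed by $\z$ and $\beta$. So the long exact sequences give, for
$j\ge0$,
\[
H^0(\g)=V,\quad H^{j+1}(\g)\simeq H^j(Z),\qquad
H^0(Z)=U,\quad H^{j+1}(Z)\simeq H^j(P\ot W).
\]
Hence $H^j(\g)$ equals $V,U,W$ for $j=0,1,2$ and is zero for $j>2$. Give $x^i$
and $dx^i$ weight $1$, and give $V,U,W$ the weights $0,2,3$. All our maps
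preserve weight, and $H^{i,j}$ has weight $i+j$. This yields the stated
bidegrees.

(b) Let $s$ represent a point of $\E_{k+1}$, so that $\Phi[s]=f+O(k+1)$ with
$f\in P_k\ot U$. Since $\beta f=0$, we have $f=-\z h$ for some
$h\in P_{k+2}\ot V$. By \eqref{lin}, $s+h$ represents a point of $\E_{k+2}$ over
the given one. Therefore $\E_{k+2}$ is defined over $\E_{k+1}$ by consistent
affine equations in the top derivatives. Their linear part $\z$ has the constant
rank $\dim(P_k\ot U)-\dim(P_{k-1}\ot W)$, so by induction on $k$ they define a
smooth affine bundle.
\end{proof}

\section{Einstein equations}\label{S2}

Let $n\ge3$. The vacuum equations for a metric $g$ of any signature, with
cosmological constant $\Lambda$, are
\begin{equation}\label{E}
\Phi[g]=\Ric-\tfrac12R\,g+\Lambda g=0.
\end{equation}
Here $V=U=S^2T^*$. Choose the coordinates so that
$g(o)=\eta=\operatorname{diag}(\pm1,\dots,\pm1)$, and use $\eta$ to raise
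indices and take traces. Write $\square=\p^a\p_a$ and
$(\dv u)_j=\p^iu_{ij}$. We shall apply Proposition~\ref{crit} with $W=T^*$ and
$\beta=\dv$.

The symbol of the Ricci operator is
\[
h\mapsto\tfrac12\bigl(-\square h_{ij}+\p_i\p^ah_{aj}+\p_j\p^ah_{ai}
-\p_i\p_j\Tr h\bigr).
\]
Make the usual substitution $u=h-\frac12(\Tr h)\eta$, whose inverse is
$h=u-\frac1{n-2}(\Tr u)\eta$. The symbol of \eqref{E} becomes
\begin{equation}\label{sym}
2(\z h)_{ij}=-\square u_{ij}+\p_iw_j+\p_jw_i-\eta_{ij}\,\p^aw_a,
\qquad w=\dv u.
\end{equation}
Applying $\p^i$ gives $\dv\z h=0$. Moreover, $\z h=-\frac12\square u$ whenever
$\dv u=0$.

The component $(\dv u)_j$ is the sum of $\pm\p_ju_{jj}$ and of terms that
involve off-diagonal entries only. So, whatever the off-diagonal entries are, we
can give $\dv u$ any prescribed value by choosing each $u_{jj}$ through one
integration in $x^j$. In particular $\dv$ is onto.

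\begin{lem}\label{key}
If $f\in P_k\ot S^2T^*$ and $\dv f=0$, then there is $u\in P_{k+2}\ot S^2T^*$
with $\dv u=0$ and $\square u=f$.
\end{lem}

\begin{proof}
For $i<j$ choose $u_{ij}=u_{ji}$ with $\square u_{ij}=f_{ij}$, by
Lemma~\ref{onto}. Then choose the diagonal entries so that $\dv u=0$. The error
$e=f-\square u$ is diagonal and divergence-free, which means that $e_{jj}$ does
not depend on $x^j$. By Lemma~\ref{onto} in the other $n-1$ variables,
$e_{jj}=\square v_j$ for some $v_j\in P_{k+2}$ that does not depend on $x^j$
either. Adding $v_j$ to $u_{jj}$, for each $j$, leaves $\dv u=0$ and removes the
error.
\end{proof}

By \eqref{sym} and Lemma~\ref{key}, every divergence-free $f$ lies in the image
of $\z$. So the sequence \eqref{seq} is exact.

It remains to check the hypothesis of Proposition~\ref{crit}(b). Let $\dv_g$ be
the covariant divergence. Since $g=\eta+O(1)$, a tensor field $t=f+O(k+1)$ with
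$f$ homogeneous of degree $k$ has $\dv_gt=\dv f+O(k)$. As $\dv f$ has degree
$k-1$, we get
\begin{equation}\label{lead}
\dv_gt=O(k)\quad\Longrightarrow\quad\dv f=0.
\end{equation}
This applies to $t=\Phi[g]$, because $\dv_g\Phi[g]=0$ by the contracted Bianchi
identity. The main theorem follows.

\begin{theorem}\label{thE}
For every $n\ge3$, every signature and every $\Lambda$, the vacuum Einstein
system \eqref{E} is involutive and formally integrable. Its Spencer cohomology
is
\[
H^{0,0}\simeq S^2T^*,\qquad H^{1,1}\simeq S^2T^*,\qquad H^{1,2}\simeq T^*,
\]
and is zero in all other bidegrees.
\end{theorem}

\begin{rk}
For $n\le2$ the tensor $\Ric-\frac12Rg$ vanishes identically and the statement
is false. The restriction $n\ge3$ is thus implicit in \cite{Kr}, and the
appendix of that paper uses it.
\end{rk}

\section{Relation with Cartan's test}\label{S3}

The Cartan characters $s_1,\dots,s_n$, from which the classical proof starts,
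can now be obtained as a consequence. By Serre's theorem \cite{GS}, vanishing of
$H^{i,j}$ for $i\ge2$ means that $\g_2$ passes Cartan's test. In that case
$\sum_k\dim\g_{k+2}\,z^k=\sum_is_i(1-z)^{-i}$, see \cite{Se}. On the other hand,
with $m=n(n+1)/2$, exactness of \eqref{seq} gives
\[
\sum_{k\ge0}\dim\g_{k+2}\,z^k
=m\sum_{i=1}^n\frac{n-i+1}{(1-z)^i}-\frac{m-nz}{(1-z)^n},
\]
where the first sum on the right equals $\sum_k\dim P_{k+2}\,z^k$. Hence
\[
s_i=(n-i+1)\,m\quad(i\le n-2),\qquad s_{n-1}=n^2,\qquad s_n=n.
\]
For $n=4$ these are the numbers $40,30,16,4$ found in \cite{Kr}.

\section{Maxwell and Einstein--Maxwell equations}\label{S4}

First let the metric be fixed, let $n\ge2$, and let $J$ be a given $1$-form with
$\dv_gJ=0$. The Maxwell equations for a potential $A$ are
\begin{equation}\label{M}
\Phi[A]=\dv_gF-J=0,\qquad F=dA,\quad(\dv_gF)_j=\nabla^iF_{ij}.
\end{equation}
The symbol is $\z a=\square a-d\dv a$, where $\dv a=\p^ia_i$. Clearly
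$\dv\z a=0$, and $\dv:P\ot T^*\to P$ is onto.

Given $f\in P_k\ot T^*$ with $\dv f=0$, we argue as in Lemma~\ref{key}. Solve
$\square a_j=f_j$ for $j>1$, and choose $a_1$ by integration so that $\dv a=0$.
The error $e=f-\square a$ is divergence-free and has the single component $e_1$,
which is therefore independent of $x^1$. Write $e_1=\square v$ with $v$
independent of $x^1$, and add $v$ to $a_1$. Now $\dv a=0$ and
$\z a=\square a=f$.

So \eqref{seq} is exact with $W=\R$ and $\beta=\dv$. Since $\dv_g\dv_gF=0$ for
every $2$-form, $\dv_g\Phi[A]=0$. By \eqref{lead}, both parts of
Proposition~\ref{crit} apply.

\begin{theorem}\label{thM}
For $n\ge2$, any signature and any conserved current $J$, the Maxwell system
\eqref{M} is involutive and formally integrable. Its nonzero Spencer groups are
$H^{0,0}\simeq T^*$, $H^{1,1}\simeq T^*$ and $H^{1,2}\simeq\R$.
\end{theorem}

Now let $n\ge3$ and let both $g$ and $A$ be unknown. The source-free
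Einstein--Maxwell system is
\begin{equation}\label{EM}
\Phi_1=\Ric-\tfrac12R\,g+\Lambda g-\TT=0,\qquad\Phi_2=\dv_gF=0,
\end{equation}
where $\TT_{ij}=c\,(F_{ia}F_j{}^a-\frac14g_{ij}F_{ab}F^{ab})$ and $c$ is a
constant ($c=-1$ in \cite{Kr}). No second derivatives of $A$ occur in $\Phi_1$,
and none of $g$ occur in $\Phi_2$. Hence the direct sum of the Einstein and
Maxwell sequences is an exact sequence \eqref{seq} for this system.

From $dF=0$ we get $F^{ia}\nabla_iF_{ja}=\frac12F^{ab}\nabla_jF_{ab}$, and so
\[
(\dv_g\Phi_1)_j=-c\,F_j{}^a(\Phi_2)_a,\qquad\dv_g\Phi_2=0.
\]
If $\Phi_1$ and $\Phi_2$ are $O(k)$, then so are both divergences. By
\eqref{lead} the terms of degree $k$ in $\Phi_1$ and $\Phi_2$ are
divergence-free, and Proposition~\ref{crit} applies once more.

\begin{theorem}\label{thEM}
For $n\ge3$ and any signature, the system \eqref{EM} is involutive and formally
integrable. Its nonzero Spencer groups are
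\[
H^{0,0}\simeq S^2T^*\oplus T^*,\qquad H^{1,1}\simeq S^2T^*\oplus T^*,\qquad
H^{1,2}\simeq T^*\oplus\R.
\]
\end{theorem}

\section{Other matter fields}\label{S5}

Let $n\ge3$, let $\phi$ be a field with values in a vector space $N_1$, and
consider
\begin{equation}\label{Gen}
\Phi[g,\phi]=\Ric-\tfrac12R\,g-\TT[g,\phi]=0,\qquad L[g,\phi]=0.
\end{equation}
Here $\TT$ has order at most $1$. The operator $L$, possibly fully nonlinear,
has order $r\in\{1,2\}$ and takes values in $N_2$. For $l\ge r$ the set $\E_l$
is defined by $\Phi=O(l-1)$, $L=O(l+1-r)$. When $r=1$ the orders are mixed.
Following \cite{KL}, involutivity of $\g$ then means that for both $k=1$ and
$k=2$ the system generated by $\g_k$ has $H^{i,j}=0$ for $i\ge k$.

\begin{theorem}\label{thG}
Suppose that
\begin{itemize}
\item[(i)] $L$ is (under)determined in $\phi$: at each $r$-jet with $L=0$, its
symbol $\ell(p):N_1\to N_2$ with respect to $\phi$ is onto for some covector
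$p$;
\item[(ii)] $\dv_g\TT=0$ is a differential consequence of $L=0$: wherever $L$
vanishes to infinite order, so does $\dv_g\TT$.
\end{itemize}
Then \eqref{Gen} is involutive and formally integrable. Its Spencer cohomology
consists of $H^{0,0}\simeq S^2T^*\oplus N_1$,
$H^{*,1}\simeq S^2T^*\oplus N_2$ and $H^{1,2}\simeq T^*$, with $S^2T^*$ in
$H^{1,1}$ and $N_2$ in $H^{r-1,1}$.
\end{theorem}

\begin{proof}
By (i), some maximal minor $q(p)$ of $\ell(p)$ is a nonzero polynomial. Cramer's
rule gives a polynomial matrix $\mu$ with $\ell\mu=q\cdot\mathrm{Id}$, so
$\ell(\p):P\ot N_1\to P\ot N_2$ is onto by Lemma~\ref{onto}. The symbol of
\eqref{Gen} is triangular,
\[
\z(h,\psi)=\bigl(\z_Eh,\ \ell'(\p)h+\ell(\p)\psi\bigr),
\]
where $\z_E$ is the Einstein symbol \eqref{sym} and $\ell'$ is the symbol of $L$
in $g$. Hence \eqref{seq} is exact with $\beta(f,f')=\dv f$. The proof of
Proposition~\ref{crit}(a), with $N_2$ given weight $r$, yields the stated
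cohomology.

If $r=1$, the system generated by $\g_2$ agrees with $\g$ in degrees at least
$2$, so it has $H^{i,j}=0$ for $i\ge2$. The system generated by $\g_1$ is the
kernel of the surjective first order operator $(\ell',\ell)$. Its long exact
sequence leaves only $H^{0,0}$ and $H^{0,1}$. Thus $\g$ is involutive for both
values of $r$.

Let $(g,\phi)$ represent a point of $\E_l$, $l\ge r$. Adding a homogeneous term
$\psi$ of degree $d>r$ to $\phi$ changes $L$ by $\ell(\p)\psi+O(d-r+1)$. So we
can make $L$ vanish to infinite order at $o$ by adding to $\phi$ successive
terms of degrees $l+1,l+2,\dots$ (Borel's lemma realizes the resulting series by
a smooth field). This changes $\Phi$ only by $O(l)$.

After this correction, $\dv_g\Phi=-\dv_g\TT$ vanishes to infinite order by (ii).
By \eqref{lead} the term $f$ of degree $l-1$ in $\Phi$ is divergence-free. Add
to $g$ a term $h$ of degree $l+1$ with $\z_Eh=-f$. Now $\Phi=O(l)$, while still
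$L=O(l+1-r)$. Correcting $\phi$ again as above gives a point of $\E_{l+1}$ over
the original one.

Finally, $\z$ is onto in degree $r$, so $\E_r$ is a manifold and
$\E_r\to J^{r-1}$ is a submersion. For $l\ge r$ the equations of $\E_{l+1}$ over
$\E_l$ are affine in the top derivatives, consistent, and of constant rank. They
therefore define affine bundles.
\end{proof}

\section{Conclusion}

For each system above, the Bianchi identity or its analogue makes the leading
error of an approximate solution divergence-free, and Lemma~\ref{key} or its
analogue removes that error. Every finite jet of a solution therefore extends to
a formal solution.

For analytic solutions one invokes the Cartan--K\"ahler theorem in the form
given in \cite{Go}: if $\E$ is analytic and formally integrable, then each point
of each prolongation of $\E$ is the jet of a local analytic solution. In
particular, any $l$-jet of a metric that satisfies \eqref{E} to order $l-2$ is
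the jet of an analytic Einstein metric, and likewise for \eqref{EM}. This
recovers the existence results of \cite{Ga,Kr} for these two systems.

\end{document}
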